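# Direct formation of kaons and its single-spin asymmetry in QCD at large transverse momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The direct-formation picture of Boros, Liang and Meng is worked out in perturbative QCD. The twist-three single-spin cross section is obtained in closed form at lowest order, for fusion with a target antiquark and for scattering on a target gluon. The two free constants of the picture are replaced by universal matrix elements. Three hard poles contribute which have no counterpart in fragmentation. An end-point logarithm is found, and its coefficient is calculated. At forward angles it has the sign of the observed $K^+$ asymmetry in the fusion channel and the opposite sign in the gluon channel.

---

Mesons produced in the forward region of a transversely polarized proton show large left-right asymmetries $A_N$ [1,2]. The effect grows with $x_F$ and depends on the flavor of the meson. It is positive for $K^+$, and BRAHMS found it to be positive for $K^-$ as well [2].

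Boros, Liang and Meng [3] attributed the asymmetry to mesons formed directly from a valence quark of the projectile and an antiquark of the target. For the spin-averaged and spin-dependent parts of this contribution to kaon production they obtained

$$D=\tfrac12\kappa_K\,q_v(x_F)\,\bar s(x_0/x_F),\qquad \frac{\Delta D}{D}=C\,\frac{\Delta q_v(x_F)}{q_v(x_F)}.\tag{1}$$

Here $x_0=m_K^2/s$, $\Delta q_v$ is the transverse polarization density, and $\kappa_K$ and $C$ are adjustable.

The QCD description developed since rests on twist-three correlations [4]. It includes soft-gluon poles [5], soft-fermion poles [6] and twist-three fragmentation [7]. In all of these the meson comes from the fragmentation of one parton. Direct formation has been calculated for unpolarized collisions [8] and for helicity asymmetries [9]. It is suppressed by $f_K^2/p_T^2$, but gains importance at large $x_F$ and for isolated mesons [10]. The nearest transverse-spin calculations concern heavy quarkonia [11], where the constituents have fixed momentum fractions. We know of no calculation of $\Delta D$ for a light meson. What, then, does QCD put in the place of Eq. (1)?

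This report answers the question at lowest order; the result is Eq. (15). It is of interest for two reasons. First, it supplies a contribution to $A_N$ that is missing from Refs. [4-7]. Second, it depends on the quark-gluon correlations at points where both partons carry finite momentum. These are now being extracted from data [12], and the lowest-order fragmentation formulae do not probe them.

We first collect the ingredients. The projectile moves along $z$ with momentum $P_A$ and spin up, and the kaon has momentum $P$ with $p_T$ along $x$, to the left. The kaon is described by $f_K\simeq156$ MeV and by the distribution amplitude $\phi(\xi)$, where $\xi$ is the fraction carried by its $u$ or $d$ quark. We write $\bar\xi=1-\xi$, and similarly $\bar y=1-y$, and define

$$\langle f\rangle=\int_0^1 d\xi\,\phi(\xi)f(\xi),\qquad \langle1\rangle=1,\qquad I_+=\langle1/\xi\rangle,\qquad I_-=\langle1/\bar\xi\rangle .$$

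The color factors are $N=3$, $C_F=4/3$ and $\nu=1/N^2$.

Let $n$ be light-like with $n\cdot P_A=1$. Let $\vec f$ be the transverse color Lorentz force, which is $-g_s\,d\vec A_\perp(\mu n)/d\mu$ in the gauge $n\cdot A=0$. The two quark-gluon correlation functions are real, and we take them as

$$K_\pm(x_1,x)=\pi\!\int\!\frac{d\lambda\,d\mu}{(2\pi)^2}\,e^{i\lambda x_1+i\mu(x-x_1)}\langle P_A\!\uparrow|\bar\psi(0)\,n\!\!\!/\,\tfrac{1+\gamma_5}{2}\,(f_x\mp if_y)(\mu n)\,\psi(\lambda n)|P_A\!\uparrow\rangle .\tag{2}$$

The sign $\pm$ is the helicity of the gluon relative to that of the quark. On the diagonal both functions equal $K(x)=-Mf_{1T}^{\perp(1)}(x)$, the Sivers moment of semi-inclusive deep inelastic scattering [13]. It is positive for $u$ and negative for $d$.

We assume collinear factorization and use two results of the twist-three formalism.

(i) At a pole with nonzero gluon fraction, the hard part is the amplitude for a transverse gluon divided by that fraction [14].

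(ii) A soft-gluon pole acts as a transverse kick of an external parton, with the color matrix of that parton inserted. The kick of an unobserved parton cancels against the mirror graph [15].

As in Ref. [3], we start from valence quarks alone. That is, $K_\pm(x_1,x)$ vanishes for $x_1\le0$ and approaches zero like a power, and three-gluon correlations are dropped. Twist-three correlations of the target are not included.

At order $\alpha_s^3$ a projectile quark forms a kaon in two ways,

$$q(p)+g(k)\to K(P)+s(p'),\qquad q+\bar s\to K+g ,\tag{3}$$

with $p=xP_A$. The second is the fusion of Ref. [3], with a gluon taking the recoil. With $\hat t=(p-P)^2$ and $\zeta=n\cdot P\simeq x_F$, the kinematics is

$$y=-\hat t/\hat s,\qquad \bar y=\zeta/x,\qquad p_T^2=y\bar y\hat s,\qquad x'=p_T^2/(s\zeta y),$$

where $x'$ is the fraction of the target parton. We calculate the first reaction and obtain the second by crossing. It suffices to take a right-handed quark, since reflection in the scattering plane gives the other helicity.

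Set $\hat s=1$ and represent a vector $v$ by the matrix $v^0+\vec\sigma\cdot\vec v$. With unit vectors $e_1,e_2$ and $\omega=\sqrt y$, $\bar\omega=\sqrt{\bar y}$,

$$p=e_1e_1^T,\quad k=e_2e_2^T,\quad P=rr^T,\quad p'=mm^T,\qquad r=(\bar\omega,\omega),\quad m=(\omega,-\bar\omega).$$

Legs 1, 2, 3, 4 are the incoming quark, the quark in the kaon, the $\bar s$, and the recoiling $s$. Their spinors are $X_1=e_1$, $X_2=X_3=r$ and $X_4=m$. The exchange of a gluon $G$ of momentum $q$ between the two quark lines gives

$$[X_1X_3][X_2X_4]/q^2,\qquad [XY]=\det(X,Y).\tag{4}$$

An incoming gluon with $J_z=h=\pm1$ has the vertex $V_+=e_1e_2^T$ or $V_-=e_2e_1^T$, and the polarization $\eta=-V_h$. Its absorption on a quark leg replaces

$$X\to \frac{QV_hX}{\det Q}\quad(\text{legs }1,3),\qquad X\to\frac{QV_h^TX}{\det Q}\quad(\text{legs }2,4),\tag{5}$$

where $Q$ is the internal momentum along the fermion arrow. Absorption of a gluon of momentum $l$ on $G$, in background Feynman gauge, adds a propagator and a color commutator. It also changes the current $J=X_1X_2^T$ by

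$$J\to-\xi\omega\bar\omega\,J+2(\eta\cdot J)\,l-2(l\cdot J)\,\eta .\tag{6}$$

Consider first unpolarized collisions. The target gluon $b$ is absorbed on $1,4,2,3$ or $G$, with color factors $C_F,\,C_F,\,-1/2N,\,-1/2N,\,N/2$ times $T^b$. Put $\rho=1-\xi y$ and $\bar\rho=1-\bar\xi y$. In the same order, the five graphs are

$$h=+:\quad 0,\quad 0,\quad -\frac{y}{\xi\bar\omega},\quad \frac1{\xi\bar\omega},\quad \frac{\bar\omega}{\xi};$$

$$h=-:\quad \frac{\bar\omega}{\bar\xi},\quad \frac{\bar\omega}{\xi y},\quad \frac{y}{\bar\xi\bar\omega},\quad -\frac{\bar\rho}{\xi\bar\xi y\bar\omega},\quad -\frac{\bar\omega(1+\xi y)}{\xi\bar\xi y}.$$

They add up to $C_FT^b\,\bar\omega\, b_h$, with $b_+=1/\xi$ and $b_-=-1/(\bar\xi y)$. The omitted overall factor is $g_s^3f_K/(N\sqrt{2\hat s})$.

Crossing exchanges $\hat s$ and $\hat u$, sends $y$ to $\tilde y=-y/\bar y$, and changes the color average by $8/3$. The invariant cross section is therefore

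$$D=\sigma_0\int dx\,q(x)\,\bar y^3\left[\bar y\,\mathcal G\,B(y)+\Sigma\,B(\tilde y)\right],\qquad\sigma_0=\frac{8\pi\alpha_s^3f_K^2}{243\,p_T^6}.\tag{7}$$

Here $B(y)=I_-^2+y^2I_+^2$, $\mathcal G=x'g(x')$ and $\Sigma=\frac83x'\bar s(x')$. The integral runs over $\zeta<x<1$ with $x'<1$. Equation (7) is the known result [8].

We now turn to the single-spin cross section $\Delta D=(D^\uparrow-D^\downarrow)/2$. With one parton from each hadron, every internal line has a virtuality of fixed sign. There is then no phase, and $\Delta q_v$ by itself gives no asymmetry at this order.

A phase appears when the projectile supplies a quark $\alpha p$ together with a gluon $a$ of momentum $\beta p$, where $\alpha+\beta=1$. Besides $\alpha=0$ and $\beta=0$, internal lines go on shell at the zeros of

$$D_1=\bar\xi-\beta\rho,\qquad D_2=\beta\rho-\xi\bar y,\qquad D_3=\beta\bar\rho-\bar\xi\bar y .$$

Each $D_i$ carries $+i\epsilon$. These hard poles lie at

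$$\alpha_1=\xi\bar y/\rho,\qquad\alpha_2=\bar\xi/\rho,\qquad\alpha_3=\xi/\bar\rho .\tag{8}$$

They occur only if $a$ and $b$ have the same $J_z$. To see this, note that each residue is a product of on-shell $2\to2$ amplitudes. One of these is $gg\to q\bar q$, which requires opposite helicities, and $qg\to qg$ conserves the gluon helicity.

Both gluons thus have the same null polarization $\eta$. The vertex joining $a$ to $b$ and the four-gluon vertex vanish, so Eqs. (4)-(6) give the whole amplitude.

Table I lists the graphs, multiplied by $\omega$. A graph with color matrix $\mathcal C^{ab}$ has the weight $4\,\mathrm{Tr}(\mathcal C^{ab}T^aT^b)/(NC_F)$ in the interference with the Born term. Let $F_h$ be the weighted sum. As an example take $b3\,a3$ with $h=+$. Equation (5) gives $X_3\to(\omega/\bar\omega)r\to y(\beta e_1-\bar\xi\bar\omega r)/(\bar\omega D_3)$, and $q^2=-\alpha\xi y$. Equation (4) then yields the entry shown.

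**Table I.** The label $a4\,b3$ means that $a$ is absorbed on leg 4 and $b$ on leg 3. On a common line, the gluon written first is nearer the external end, or nearer the line 1-2 in the case of $G$. Here $\theta=\beta-\xi$. The graph $bG\,aG$ has zero weight. Graphs with $a$ on leg 1 vanish or belong to the quark field of the projectile, apart from terms without a pole.

| graph | weight | $h=+$ | $h=-$ |
|---|---|---|---|
| $a4\,b4$ | $\nu-1$ | $0$ | $1/(\alpha\beta\xi)$ |
| $b4\,a4$ | $N^2(1-\nu)^2$ | $0$ | $\bar y/(\alpha\xi y)$ |
| $b3\,a3$ | $1+\nu$ | $-\bar\xi y/(\alpha\xi D_3)$ | $\bar\rho/(\alpha\xi D_3)$ |
| $a3\,b3$ | $\nu$ | $-\bar\xi\bar y/(\alpha\beta\xi D_3)$ | $\bar y\bar\rho/(\alpha\beta\xi yD_3)$ |
| $a2\,b2$ | $1+\nu$ | $-y\bar y/(\beta D_2)$ | $-y\bar y\theta/(\beta\bar\xi D_2)$ |
| $b2\,a2$ | $\nu$ | $-y^2/D_2$ | $-y^2\theta/(\bar\xi D_2)$ |
| $a3\,b2$ | $1+\nu$ | $-\bar\xi y/(\beta\xi D_1)$ | $y/(\beta D_1)$ |
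| $a2\,b3$ | $\nu$ | $-1/(\beta\xi)$ | $-\bar\rho\theta/(\beta\xi^2\bar\xi y)$ |
| $a4\,b3$ | $\nu$ | $y/(\alpha\beta\xi\bar y)$ | $-\bar\rho/(\beta\xi\bar\xi\bar y)$ |
| $a4\,b2$ | $\nu$ | $-\bar\xi y^2/(\beta\xi\bar yD_1)$ | $\alpha y^2/(\beta\bar yD_1)$ |
| $a3\,b4$ | $\nu-1$ | $0$ | $\bar y/(\alpha\beta\xi y)$ |
| $a2\,b4$ | $\nu-1$ | $0$ | $\bar y\theta/(\beta\xi^2y)$ |
| $a4\,b1$ | $\nu-1$ | $0$ | $y/(\beta D_1)$ |
| $a3\,b1$ | $\nu$ | $0$ | $\bar y/(\alpha\beta D_1)$ |
| $a2\,b1$ | $\nu$ | $0$ | $\bar y\theta/(\alpha\beta\xi\bar\xi)$ |
| $aG\,b1$ | $-1$ | $0$ | $y\bar y\theta/(\alpha\bar\xi D_1)$ |
| $aG\,b2$ | $-1$ | $y^2/D_1$ | $y^2\theta/(\bar\xi D_1)$ |
| $aG\,b3$ | $-1$ | $1/(\alpha\xi)$ | $\bar\rho\theta/(\alpha\xi^2\bar\xi y)$ |
| $aG\,b4$ | $N^2-1$ | $0$ | $-\bar y\theta/(\alpha\xi^2y)$ |
| $a2\,bG$ | $-1$ | $-\bar y/(\beta\xi)$ | $-\bar y(1+\xi y)\theta/(\beta\xi^2\bar\xi y)$ |
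| $a3\,bG$ | $-1$ | $\bar\xi\bar y/(\alpha\beta\xi D_1)$ | $-\bar y(1+\xi y)/(\alpha\beta\xi yD_1)$ |
| $a4\,bG$ | $-1$ | $\bar\xi y/(\alpha\beta\xi D_1)$ | $-(1+\xi y)/(\beta\xi D_1)$ |
| $aG\,bG$ | $N^2$ | $\bar y/(\alpha\xi)$ | $\bar y(1+\xi y)\theta/(\alpha\xi^2\bar\xi y)$ |

As a check, $\beta F_h\to-(1-\nu)\,y\,b_h$ for $\beta\to0$. This is the eikonal factor of leg 4 times the Born amplitude, as it must be for a color-neutral kaon.

By (i), the gluon field of fraction $x_g$ enters as $i(f_x\mp if_y)/x_g$. Define weights $w_i^h$ by $-\mathrm{Im}(F_h/\beta)=\pi\sum_iw_i^h\,\delta(\alpha-\alpha_i)$.

In a common normalization, the Born square is $C_F^3\bar y\langle b_h\rangle^2q/2$. The interference is $C_F\bar y\langle b_h\rangle\sum_i\langle w_i^hK_h\rangle/(4p_T)$. It is convenient to set $u^+=-y^2w^+$ and $u^-=y\,w^-$. The hard poles then replace $qB(y)$ in Eq. (7) by $-\mathcal H/(2C_F^2p_T)$, where

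$$\mathcal H(y)=\sum_{h=\pm}I_h\sum_{i=1}^3\big\langle u_i^h\,K_h(\alpha_ix,x)\big\rangle .\tag{9}$$

Each $w_i^h$ is the coefficient of $1/D_i$ in $F_h$, taken at $\alpha_i$ and divided by $\bar\xi$, $\xi\bar y$ or $\bar\xi\bar y$ for $i=1,2,3$. Table I gives

$$\begin{aligned}
u_1^+&=\frac{y^2C_1}{\xi^2\bar\xi\bar y},&u_2^+&=\frac{y^3C_2}{\xi^2\bar y},&u_3^+&=\frac{y^2\bar\rho\,C_3}{\xi^2\bar\xi\bar y},\\
u_1^-&=\frac{C_1}{\xi^2\bar\xi^2\rho},&u_2^-&=\frac{y^3C_2}{\xi\bar y\rho},&u_3^-&=\frac{\bar\rho^2C_3}{\xi^2\bar\xi^2\bar y},
\end{aligned}\tag{10}$$

with $C_1=\bar y+y\rho(\bar\xi+\nu\xi)$, $C_2=\rho+\nu$ and $C_3=\bar\xi y+\nu$. Both helicities share the same $C_i$, as the factorization of the residues into on-shell amplitudes requires.

There are two soft-gluon terms. The first is the kick $\Delta$ of the target gluon. Its color factor is $T_1\cdot T_b/C_F=-9/8$, so on average $q\Delta=-9K/8$.

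This kick leaves $\hat s$ and $\hat t$ fixed and shifts $\hat u$ by $2p_T\Delta$. The function $W=|\mathcal M|^2\delta(\hat s+\hat t+\hat u)$ is homogeneous of degree $-2$, and only $\hat s$ and $\hat t$ are proportional to $x$. Hence $\partial W/\partial\hat u=-(2+x\partial_x)W/\hat u$. Partial integration with the measure $dx/x$ replaces $q$ in Eq. (7) by

$$-\frac{9y}{4p_T}\,(2K-xK').\tag{11}$$

The second term comes from the constituents of the kaon. They receive opposite kicks, which cancel in the total momentum but not in the relative one. A pair made in a color octet with relative momentum $-\vec\Delta$ ends as a collinear singlet.

We therefore need the Born amplitude to first order in the relative momentum $\ell=\ell_x-ih\ell_y$, with

$$X_2=r+\frac{\ell}{\xi\omega}e_1,\qquad X_3=r-\frac{\ell}{\bar\xi\omega}e_1 .$$

Let $z_i$ be the ratio of the second to the first component of $X_i$. The maximally helicity violating amplitude [16], projected on $T^a$, is

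$$\frac{A_h}2\Big[(z_2-z_3)\,\mathrm{Tr}(T^aT^b)-\frac{z_2-z_1}NT^aT^b-\frac{z_4-z_3}NT^bT^a\Big],$$

$$A_+=\frac{[X_1X_3]^2}{\xi[X_1X_2][X_3X_4]},\qquad A_-=-\frac{[X_2X_4]^2}{\bar\xi[X_1X_2][X_3X_4]} .$$

The singlet projection, $C_FT^bA_h(z_4-z_1)$, reproduces the Born amplitude above and so fixes the signs. With the color weights of Table I,

$$w_S^h=-\omega\,\partial_\ell\Big\{A_h\big[z_2-z_3+\nu(z_2-z_1)-(1-\nu)(z_4-z_3)\big]\Big\}_{\ell=0}.$$

At $\ell=0$ we have $z_1=0$, $z_2=z_3=\omega/\bar\omega$ and $z_4=-\bar\omega/\omega$. The derivatives are

$$\partial z_2=-\frac1{\xi\bar y},\quad\partial z_3=\frac1{\bar\xi\bar y},\quad\partial\ln A_+=\frac{\bar\omega}{\bar\xi\omega},\quad\partial\ln A_-=\frac{\bar\omega(1+\bar\xi)}{\omega\xi\bar\xi}.$$

Converting from $w$ to $u$ as before, we find

$$u_S^+=\frac{y^2\,[\,y-\xi+\nu(y+\xi\bar y^2)]}{\xi^2\bar\xi\bar y},\qquad u_S^-=\frac{\bar\xi y-(1+\bar\xi)\bar y+\nu[\,y+(1+\bar\xi)\bar y^2]}{\xi\bar\xi^2\bar y}.\tag{12}$$

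These enter in the same way as the hard poles, through

$$\mathcal S(y)=K(x)\sum_{h=\pm}I_h\langle u_S^h\rangle .\tag{13}$$

For the fusion channel we cross $k\to-k$ and $p'\to-p'$. The amplitudes are the same rational functions, with $y\to\tilde y$ everywhere, including in $\rho$, $\bar\rho$ and $\alpha_i$. Three things change.

- The difference of the eikonal factors of leg 4 and $b$ was $y/(\beta p_T)$ and is now $-y/(\beta p_T)$. This fixes the normalization of the gluon $a$, so that $1/p_T\to\bar y/p_T$ in front of $\mathcal S$ and $\mathcal H$.
- The virtualities at the hard poles are now $\hat uD_i$ with $\hat u<0$. The sign of $i\epsilon$ relative to $D_i$ is reversed, so $\mathcal H\to-\mathcal H$. The soft poles on legs 2 and 3 depend on $\hat t$ alone and keep their sign.
- The incoming $q\bar s$ pair is an octet, so the color factor $-9/8$ becomes $+1/8$. Equation (11) turns into

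$$+\frac{y}{4p_T}\,(2K-xK').\tag{14}$$

Adding all terms, with $1/(2C_F^2)=9/32$, we obtain

$$\boxed{\begin{aligned}\Delta D=\frac{\sigma_0}{p_T}\int dx\,\bar y^3\Big\{&\frac y4\big[\Sigma\,B(\tilde y)-9\bar y\,\mathcal G\,B(y)\big](2K-xK')\\&-\frac{9\bar y}{32}\Big(\mathcal G\,[\mathcal S(y)+\mathcal H(y)]+\Sigma\,[\mathcal S(\tilde y)-\mathcal H(\tilde y)]\Big)\Big\}.\end{aligned}}\tag{15}$$

Equations (7) and (15) take the place of Eq. (1). They hold for $K^+$ with $q=u$ and for $K^0$ with $q=d$.

The end points of the $\xi$ integral need attention. We take $\phi\simeq\phi_0\xi$ and $\phi\simeq\phi_1\bar\xi$ there, and $K_\pm$ smooth at the diagonal. As $\xi\to0$, the pole $\alpha_2$ approaches the soft-gluon point. As $\bar\xi\to0$, the poles $\alpha_1$ and $\alpha_3$ do so. Equations (10) and (12) give

$$u_S^+\simeq u_2^+\simeq\frac{(1+\nu)y^3}{\bar y\,\xi^2}\quad(\xi\to0),\qquad u_S^-+u_1^-\simeq u_3^-\simeq\frac{\nu}{\bar y\,\bar\xi^2}\quad(\bar\xi\to0).\tag{16}$$

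These equalities test the calculation, since Eqs. (10) and (12) were derived independently. On a fixed contour around the merging poles, the entries of Table I have only a simple pole at the end point in question. The double poles must therefore cancel in the sum of the residues, and Eq. (16) says that they do.

In the cross section they do not all cancel, because the poles pinch the contour. Restricting $\xi$ to $(\delta,1-\delta)$ and using $u_1^-\simeq(1+\nu y)/\bar\xi^2$, we find that the only term of Eq. (15) which diverges as $\delta\to0$ is

$$\Delta D_{\log}=\frac{9\sigma_0}{16p_T}\ln\frac1\delta\int dx\,\bar y^3K(x)\Big\{\Sigma\Big(\bar y-\frac y9\Big)I_-\phi_1-\frac{\mathcal G}9\big(I_-\phi_1+10y^3I_+\phi_0\big)\Big\}.\tag{17}$$

Collinear factorization thus fails at the end points when $K(x)\neq0$, although the unpolarized cross section is finite. Similar pinches are known in exclusive reactions [17]. The expansion stops being valid when a constituent has transverse momentum of hadronic size $\Lambda$, which suggests $\delta\sim\Lambda/p_T$. The coefficient of the logarithm is fixed by Eq. (17), but the constant accompanying it is not determined here.

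If $K(x)=0$, as in the wave-function model of Ref. [18] at its input scale, Eq. (15) is finite. The hard poles then still give an asymmetry, whereas the pole terms of Refs. [5,6] vanish for such valence correlations.

The result becomes simple for $x_F\to1$, where $y\to0$ and $\alpha_1,\alpha_3\to\xi$. We keep $yK'$, since $K'$ is of order $K/(1-x)$. For $\phi=6\xi\bar\xi$ the leading terms are $D=9\sigma_0\int dx\,q\,(\Sigma+\mathcal G)$ and

$$\Delta D=\frac{9\sigma_0}{p_T}\int dx\,\Big\{(9\mathcal G-\Sigma)\frac{yK'}4+(\Sigma+\mathcal G)\frac K2\Big(1+\ln\frac1\delta\Big)+\frac58(\Sigma-\mathcal G)\int_0^{1-\delta}\!\!d\xi\,\frac{K_-(\xi x,x)}{\xi\bar\xi}\Big\}.\tag{18}$$

In the fusion channel the logarithmic part of $\Delta D/D$ is $\frac98(K/q)\ln(1/\delta)/p_T$, with $K$ and $q$ averaged over $x$. It is positive for $K^+$ and negative for $K^0$, and so is the term in Eq. (14). These are the signs predicted in Ref. [3], and here they follow from the measured Sivers function.

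In the gluon channel, which Ref. [3] does not contain, both signs are reversed. The total logarithm is proportional to $24\bar s-g$. The sign of the full direct asymmetry therefore depends on the target distributions and on $K_-$.

For the gluon channel the valence assumption can be dropped, since the only further pole is at $\alpha=0$. The factor $1/\alpha$ means $1/(\alpha+i\epsilon)$ in the graphs with $b$ on leg 1, and $1/(\alpha-i\epsilon)$ in the others. With $C_0=y+\bar y^2-\nu\bar y$, Table I gives

$$u_0^+=\frac{y^2[C_0-\xi(1-\nu)(1-N^2\bar y^2)]}{\xi^2\bar y},\qquad u_0^-=\frac{C_0}{\xi^2}+\frac{(1-\nu)[2+y^2-N^2\bar y(2+y)]}{\xi}.\tag{19}$$

Gluons of equal helicity also contribute at this pole. Let $X_a=\sqrt\beta\,e_1$ and $X_b=e_2$, and abbreviate $[X_iX_j]$ to $[ij]$. The singlet projection of the amplitude of Ref. [16] is

$$C_FA_h\Big\{T^aT^b\frac{[41]}{[4a][ab][b1]}+(a\leftrightarrow b)\Big\},$$

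with an extra factor $1/\alpha$ only when both helicities are positive ($h=-$). Partial fractions in $X_1$ separate three terms:

- $1/[12]$, a final-state pole. Multiplied by $\omega$, its residues are $-1/(\bar\xi\bar y)$ for $C_FT^aT^b$ and $-1/(\bar\xi y)$ for $C_FT^bT^a$.
- $1/[b1]$, an initial-state pole, with residue $y/(\bar\xi\bar y)$ for $C_FT^aT^b$.
- $1/[a1]$, which belongs to the quark field of the projectile and is dropped.

The two color weights are $\nu-1$ and $N^2(1-\nu)^2$, so that

$$u_\times=\frac{(1-\nu)(N^2\bar y-1-y^2)}{\bar\xi\bar y}.\tag{20}$$

The gluon channel is completed by adding

$$\sum_hI_h\langle u_0^h\rangle K_h(0,x)+I_-\langle u_\times\rangle K_+(0,x)$$

to $\mathcal H(y)$. For $\xi\to0$ one finds $u_0^h+u_3^h\simeq u_1^h$, which is a further check of the type (16). This pinch adds $2\phi_0[y^2I_+K_+(0,x)/\bar y+I_-K_-(0,x)]\ln(1/\delta)$ to $\mathcal H(y)$.

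Finally, consider the other kaons and a polarized antiproton beam. For valence quarks,

$$\Delta D(K^-)=\Delta D(\bar K^0)=0,\qquad\Delta D(K_S^0)=\tfrac12\Delta D(K^0).$$

Charge conjugation gives, for the direct parts,

$$\Delta D^{\bar p p}(K^-)=\Delta D(K^+),\qquad\Delta D^{\bar pp}(K_S^0)=\Delta D(K_S^0).\tag{21}$$

Equation (21) is exact in the gluon channel and holds in the fusion channel if $s=\bar s$ in the target. The flavor relations of Ref. [3] thus survive for direct formation. They need not hold for the measured $A_N$, to which the fragmentation terms [5-7] also contribute. In particular, valence direct formation does not explain the $K^-$ asymmetry of Ref. [2].

In summary, the single-spin cross section for direct kaon formation has been calculated at lowest order in the twist-three formalism. The constants $\kappa_K$ and $C$ of Ref. [3] are replaced by $\alpha_s$, the kaon distribution amplitude and the quark-gluon correlations, and the $p_T$ dependence follows. The result is finite when the correlations vanish for soft partons. Otherwise it contains a logarithm with a calculated coefficient and an undetermined constant. Factorization away from the end points has been assumed, and no fit to data has been made. With the correlations of Ref. [12], the result can be tested on isolated kaons at large $x_F$.
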